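# Linear Yang–Baxter maps, sheaves on algebraic curves, and linearised refactorisation problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the linear solutions of the entwining Yang–Baxter (YB) equation in all finite dimensions and over any field, without nondegeneracy assumptions. Systems of such maps on $N$ spaces are equivalent to coherent sheaves on $(\mathbb P^1)^N$ that have no cohomology and satisfy a simple support condition. This solves the algebraic relations for linear parametric YB maps studied by Buchstaber, Igonin, Konstantinou-Rizos and Preobrazhenskaia. Under one open condition, a whole parametric family comes from a single projective curve, a sheaf on it, and a family of maps to $\mathbb P^1$. We also determine exactly which linear maps arise from linear approximations of refactorisation problems. Finally, for complex rational families on an $n$-dimensional space, we prove the sharp bound $n(n-1)/2$ for the genus of the spectral curve.

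## 1. Introduction

Yang–Baxter (YB) maps solve the Yang–Baxter equation on Cartesian products of sets. Let $V$ be a vector space of finite dimension $n\ge1$ over a field $\mathbb K$, and let $\Omega$ be a set. A *linear parametric YB map* is a family of linear maps

$$Y_{a,b}(x,y)=(A_{a,b}x+B_{a,b}y,\;C_{a,b}x+D_{a,b}y),\qquad x,y\in V,\quad a,b\in\Omega, \tag{1.1}$$

such that

$$Y^{12}_{a,b}\circ Y^{13}_{a,c}\circ Y^{23}_{b,c}=Y^{23}_{b,c}\circ Y^{13}_{a,c}\circ Y^{12}_{a,b}. \tag{1.2}$$

The simplest example is the permutation $P(x,y)=(y,x)$.

Linear YB maps without parameters were studied in [2, 3, 4] and, in connection with knots, in [5]. Buchstaber, Igonin, Konstantinou-Rizos and Preobrazhenskaia [1] wrote (1.2) as nine matrix relations and found several symmetries of them. They also showed that linear approximations of refactorisation problems produce solutions. Further examples and extensions to the tetrahedron equation appear in [6]. For one-dimensional spaces there are explicit families of solutions [7], and a developed theory of the related free-fermionic six-vertex matrices [8]. To our knowledge, the general solution in higher dimensions has not been described.

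We show that all solutions come from one formula, namely

$$s_b\,u+t_a\,v=s_a\,y+t_b\,x,\qquad (u,v)=Y_{a,b}(x,y). \tag{1.3}$$

Here $x,y,u,v$ are sections of twists of a sheaf without cohomology on a projective curve, and $(s_a:t_a)$ is a map from the curve to $\mathbb P^1$.

In Section 2 we prove the main result, Theorem 2.3. It is an equivalence between linear YB systems and sheaves on $(\mathbb P^1)^N$. It applies to any map (1.1) satisfying (1.2) and any finite sequence of parameters. It also covers the linear entwining YB equation, whose study was proposed in [1]. As a consequence, the scaling symmetry of [1] extends to independent $\mathrm{GL}_2$ transformations, one for each parameter (Corollary 2.5).

In Section 3 we find exactly when a parametric map is defined by a single curve on which one of the maps to $\mathbb P^1$ is finite (Theorem 3.2). In particular, a single curve suffices, on a dense open set of parameters, for every rational family with $Y_{c,c}=P$ at some point $c$.

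In Section 4 we prove a converse to the construction of [1]. A linear parametric YB map arises from it if and only if $Y_{a,a}=P$ for all $a$. For the maps of Section 3 we give an explicit Lax matrix of size $n+1$.

In Section 5 we prove the sharp genus bound, and Section 6 lists some open problems.

**Remark 1.1.** The spectral curve of a single block matrix is the vacuum curve of Krichever [9] and Korepanov [10]. The case $N=2$ of Theorem 2.3, where there is no YB equation, is essentially the description of acyclic sheaves on $\mathbb P^1\times\mathbb P^1$ by Bielawski and Schwachhöfer [11]. The new content of the theorem is the case $N\ge3$. Sheaves without cohomology also govern the classical YB equation, through a different construction going back to Cherednik (see [12, 13]).

**Remark 1.2.** The monoid in the proof of Theorem 2.3 is an ordered version of the structure group of [3]. The idea of reading a Lax matrix from the map itself is due to Suris and Veselov [14]. The dimension count in Theorem 5.1 is Castelnuovo's method for several linear series, as developed by Accola [15].

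## 2. General results on linear Yang–Baxter systems

### 2.1. Definitions and notation

A *YB system* of length $N$ consists of finite-dimensional spaces $V_1,\dots,V_N$ and linear maps $Y_{ij}\colon V_i\times V_j\to V_i\times V_j$ for $i<j$, such that

$$Y_{ij}\circ Y_{ik}\circ Y_{jk}=Y_{jk}\circ Y_{ik}\circ Y_{ij}\quad\text{on } V_i\times V_j\times V_k,\qquad i<j<k. \tag{2.1}$$

Neither the maps nor their blocks need be invertible. A morphism of systems is a collection of linear maps $V_i\to V_i'$ intertwining the $Y_{ij}$.

Systems of length three are the linear solutions of the entwining YB equation [16]. A parametric YB map and a sequence $a_1,\dots,a_N\in\Omega$, with repetitions allowed, give the system $Y_{ij}=Y_{a_i,a_j}$.

Let $(s_i:t_i)$ be coordinates on the $i$th factor of $(\mathbb P^1)^N$, and put $z_i=t_i/s_i$. Let $e_1,\dots,e_N$ be the standard basis of $\mathbb Z^N$. For $w\in\mathbb Z^N$ we write $\mathcal F(w)$ for the twist of a sheaf $\mathcal F$ by $\mathcal O(w)$.

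A coherent sheaf is *acyclic* if all its cohomology groups, including $H^0$, vanish. A coherent sheaf $\mathcal F$ on $(\mathbb P^1)^N$ is *admissible* if it is acyclic and

$$\operatorname{supp}\mathcal F\cap\{t_i=s_j=0\}=\varnothing\qquad\text{for all } i\le j. \tag{2.2}$$

For $i=j$ this condition is automatic.

**Lemma 2.1.** *The support of a nonzero admissible sheaf has pure dimension one.*

*Proof.* On a component of dimension at least two, some $z_i,z_j$ with $i<j$ are algebraically independent. This component then maps onto $\mathbb P^1\times\mathbb P^1$, contradicting (2.2). An isolated point of the support would give a nonzero global section. ∎

### 2.2. From sheaves to maps

Let $\mathcal F$ be an acyclic sheaf on a projective scheme. Let $L_1,\dots,L_N$ be line bundles with sections $s_i,t_i\in H^0(L_i)$ satisfying (2.2). Put $V_i=H^0(\mathcal F\otimes L_i)$. For $x_k\in V_{i_k}$ define

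$$\Phi(x_1,\dots,x_m)=\sum_{k=1}^m t_{i_1}\cdots t_{i_{k-1}}\,s_{i_{k+1}}\cdots s_{i_m}\,x_k\;\in\; H^0(\mathcal F\otimes L_{i_1}\otimes\dots\otimes L_{i_m}). \tag{2.3}$$

**Proposition 2.2.** *If $i_1\le\dots\le i_m$, then $\Phi$ is an isomorphism from $V_{i_1}\times\dots\times V_{i_m}$ onto this space of sections. For $i<j$, the equation*

$$s_ju+t_iv=s_iy+t_jx,\qquad x,u\in V_i,\quad y,v\in V_j, \tag{2.4}$$

*defines a linear map $Y_{ij}(x,y)=(u,v)$, and these maps form a YB system.*

*Proof.* Put $\sigma=s_{i_2}\cdots s_{i_m}$ and $L=L_{i_2}\otimes\dots\otimes L_{i_m}$. By (2.2), $\sigma$ and $t_{i_1}$ have no common zero on $\operatorname{supp}\mathcal F$. Hence the Koszul sequence

$$0\to\mathcal F\to(\mathcal F\otimes L_{i_1})\oplus(\mathcal F\otimes L)\xrightarrow{(\sigma,\;t_{i_1})}\mathcal F\otimes L_{i_1}\otimes L\to0$$

is exact. Since $\mathcal F$ is acyclic, the last arrow is bijective on global sections. We have

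$$\Phi(x_1,\dots,x_m)=\sigma x_1+t_{i_1}\Phi(x_2,\dots,x_m),$$

so the first claim follows by induction on $m$.

Equation (2.4) reads $\Phi(u,v)=\Phi(y,x)$, and therefore has a unique solution $(u,v)$. By (2.3), replacing two adjacent arguments $y,x$ by $u,v$ does not change the value of $\Phi$.

Let $i<j<k$ and $(x,y,z)\in V_i\times V_j\times V_k$. Each side of (2.1) is obtained from the list $z,y,x$ by three such replacements. Thus both sides send $(x,y,z)$ to a triple whose image under $\Phi$ is $\Phi(z,y,x)$. By injectivity the two triples coincide. ∎

### 2.3. The classification theorem

For an admissible sheaf we apply Proposition 2.2 with $L_i=\mathcal O(e_i)$.

**Theorem 2.3.** *Over any field, this construction is an equivalence between the category of admissible sheaves on $(\mathbb P^1)^N$ and the category of YB systems of length $N$.*

*Proof.* We construct the inverse functor, starting from a YB system.

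*Step 1: a monoid.* Consider words whose letters belong to the disjoint union of the $V_i$. A word has degree $w\in\mathbb Z_{\ge0}^N$ if it contains $w_i$ letters from $V_i$ for each $i$. Introduce the rewriting rules

$$yx\to uv,\qquad x\in V_i,\quad y\in V_j,\quad i<j,\quad (u,v)=Y_{ij}(x,y).$$

Each step lowers the number of inversions in the sequence of indices, so rewriting terminates. Steps at disjoint positions commute. Two different steps overlap only on a subword $zyx$ with indices $k>j>i$, and (2.1) resolves this overlap.

By Newman's lemma, every word has a unique normal form, in which the indices are nondecreasing. The normal forms of degree $w$ make up the vector space

$$E_w=V_1^{w_1}\times\dots\times V_N^{w_N},\qquad E_0=0.$$

Concatenation followed by rewriting is an associative product $E_w\times E_{w'}\to E_{w+w'}$. This product is a linear map on the direct sum $E_w\oplus E_{w'}$.

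*Step 2: a module.* Let $0_i$ be the letter $0\in V_i$. For $\xi\in E_w$ define

$$s_i\xi=\xi\cdot0_i,\qquad t_i\xi=0_i\cdot\xi.$$

The letters $0_i$ commute with one another, because $Y_{ij}(0,0)=(0,0)$. Together with associativity, this shows that all the linear operators $s_i,t_i$ commute. Thus $E=\bigoplus_w E_w$ is a $\mathbb Z^N$-graded module over $\mathbb K[s_1,t_1,\dots,s_N,t_N]$.

By linearity, the normal form of any word $x_1\cdots x_m$ is given in $E$ by formula (2.3). Hence $E$ is generated by $V_1,\dots,V_N$, and (2.4) holds in $E$. Let $\mathcal F$ be the coherent sheaf on $(\mathbb P^1)^N$ associated with $E$.

*Step 3: an exact sequence.* We claim that for $i\le j$ and $w\ge0$ the complex

$$0\to E_w\xrightarrow{(t_i,\,-s_j)}E_{w+e_i}\oplus E_{w+e_j}\xrightarrow{(s_j,\;t_i)}E_{w+e_i+e_j}\to0 \tag{2.5}$$

is exact. Write $w=w'+w''$, where $w'$ involves only indices $\le i$ and $w''$ only indices $>i$. Concatenation, with no rewriting, gives

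$$E_{w+pe_i+qe_j}=E_{w'+pe_i}\times E_{w''+qe_j},\qquad p,q\in\{0,1\}.$$

In these terms,

$$t_i(\xi',\xi'')=(t_i\xi',\xi''),\qquad s_j(\xi',\xi'')=(\xi',s_j\xi'').$$

So an element killed by both $t_i$ and $s_j$ is zero, and the first arrow is injective. The second arrow is surjective, since $(\xi',\xi'')=s_j(\xi',0)+t_i(0,\xi'')$. Finally, $\dim E_w$ is additive in $w$, which gives exactness in the middle.

*Step 4: admissibility.* By (2.5), the module $E/(t_i,s_j)E$ vanishes in all degrees $\ge e_i+e_j$. Hence $\mathcal F$ restricts to zero on $\{t_i=s_j=0\}$, and (2.2) holds.

Call $w\ge0$ *good* if the natural map $E_w\to H^0(\mathcal F(w))$ is bijective and $H^q(\mathcal F(w))=0$ for $q>0$. Every $w$ with all coordinates sufficiently large is good. This follows from a finite graded free resolution of $E$ and the cohomology of line bundles on $(\mathbb P^1)^N$.

Suppose that $w\ge0$ and that $w+e_i$ and $w+2e_i$ are good. Compare (2.5) for $j=i$ with the long exact cohomology sequence of

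$$0\to\mathcal F(w)\to\mathcal F(w+e_i)^{\oplus2}\to\mathcal F(w+2e_i)\to0.$$

The comparison shows that $w$ is good. Lowering the coordinates one at a time, we conclude that

$$H^0(\mathcal F(w))=E_w,\qquad H^q(\mathcal F(w))=0\quad(q>0),\qquad\text{for all } w\ge0. \tag{2.6}$$

For $w=0$ this says that $\mathcal F$ is acyclic.

*Step 5: the constructions are mutually inverse.* By (2.6), $H^0(\mathcal F(e_i))=V_i$ and (2.4) holds for sections of $\mathcal F$. So Proposition 2.2 returns the original system.

Conversely, let $E$ be built from the system of an admissible sheaf $\mathcal G$. The map $\Phi$ is invariant under rewriting, so it induces maps $E_w\to H^0(\mathcal G(w))$. These are bijective by Proposition 2.2, and they commute with $s_i,t_i$ by (2.3). Thus $E\cong\bigoplus_{w\ge0}H^0(\mathcal G(w))$, and the sheaf associated with this module is $\mathcal G$. All these constructions and isomorphisms are natural with respect to morphisms. ∎

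### 2.4. Spectral curves and transformations

For $J\subset\{1,\dots,N\}$, let $\pi_J$ be the projection onto the factors in $J$.

**Corollary 2.4.** *Let $\mathcal F$ be the sheaf of a YB system.*

*(a) The sheaf of the subsystem indexed by $J$ is $\pi_{J*}\mathcal F$. In particular, $\pi_{i*}\mathcal F=V_i\otimes\mathcal O(-1)$.*

*(b) The support of $\pi_{J*}\mathcal F$ is the union of the images of those components of $\operatorname{supp}\mathcal F$ that $\pi_J$ does not contract.*

*(c) For $N=2$ and $Y(x,y)=(Ax+By,Cx+Dy)$, the support of $\mathcal F$ is the curve $\Delta=0$, where*

$$\Delta=\det\begin{pmatrix}t_2-s_2A&-s_2B\\-t_1C&s_1-t_1D\end{pmatrix}. \tag{2.7}$$

*Proof.* Part (a) follows from (2.6) and the projection formula.

For (b), note that $\operatorname{supp}\mathcal F$ is finite over the generic point of each of the stated images. So these images lie in the support of $\pi_{J*}\mathcal F$. By (a) and Lemma 2.1, that support has no additional isolated points.

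For (c), regard the matrix in (2.7) as a map

$$(V_1\oplus V_2)\otimes\mathcal O(-1,-1)\to \big(V_1\otimes\mathcal O(-1,0)\big)\oplus\big(V_2\otimes\mathcal O(0,-1)\big).$$

It is invertible at the point $t_1=s_2=0$, hence injective. Its source and target are acyclic, so its cokernel is admissible. The twists of the cokernel by $(1,0)$ and $(0,1)$ have spaces of sections $V_1$ and $V_2$. The columns of the matrix give the relations (2.4). By Theorem 2.3, the cokernel is $\mathcal F$. ∎

We call $\Delta=0$ the *spectral curve* of $Y$. For the map $Y_{a,b}$ we write $\Delta_{a,b}$.

**Corollary 2.5.** *Let $Y$ be any linear parametric YB map. For matrices*

$$g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad h=\begin{pmatrix}\alpha'&\beta'\\ \gamma'&\delta'\end{pmatrix}\quad\text{in }\mathrm{GL}_2(\mathbb K),$$

*define*

$$\widehat Y_{(a,g),(b,h)}\colon\;(\delta'x-\beta'u,\;\alpha y-\gamma v)\mapsto(\alpha'u-\gamma'x,\;\delta v-\beta y),\qquad (u,v)=Y_{a,b}(x,y),$$

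*whenever the pair on the left is an invertible function of $(x,y)$. Then $\widehat Y$ satisfies (1.2) with parameters in $\Omega\times\mathrm{GL}_2(\mathbb K)$, wherever the three maps involved are defined.*

*Proof.* We may assume that $\mathbb K$ is algebraically closed. Take the sheaf of a triple $(a,b,c)$. On each of the three factors make a substitution $(s,t)=(\alpha s'+\beta t',\gamma s'+\delta t')$, with its own matrix.

The support is a curve, so (2.2) holds in the new coordinates for a dense open set of triples of matrices. Substituting in (2.4) and collecting terms shows that the new YB system is given by $\widehat Y$. Thus (1.2) holds on a dense open subset of $\mathrm{GL}_2^3$. Being a rational identity, it holds wherever it is defined. ∎

The choice $g=h=\operatorname{diag}(1,l^{-1})$ replaces $A,D$ by $lA,l^{-1}D$, which is Corollary 2.9 of [1].

## 3. Parametric Yang–Baxter maps defined by a single curve

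A *spectral datum* over $\Omega$ consists of:

- a projective scheme $\Sigma$ of dimension one, possibly reducible or nonreduced;
- an acyclic sheaf $\mathcal F$ on $\Sigma$;
- morphisms $f_a=(s_a:t_a)\colon\Sigma\to\mathbb P^1$ for $a\in\Omega$, with $L_a=f_a^*\mathcal O(1)$;
- isomorphisms $V\cong H^0(\mathcal F\otimes L_a)$.

The datum is *minimal* if $\mathcal F$ has zero annihilator and finitely many of the $f_a$ embed $\Sigma$ in a power of $\mathbb P^1$.

A pair $(a,b)$ is *allowed* if $t_a$ and $s_b$ have no common zero. By Proposition 2.2, formula (1.3) defines $Y_{a,b}$ for allowed pairs, and (1.2) holds when all three pairs are allowed. Every pair $(a,a)$ is allowed, and $Y_{a,a}=P$, since $(u,v)=(y,x)$ solves (1.3) in that case.

A *vertical component* of a spectral curve is a line $\{p\}\times\mathbb P^1$ contained in it, over the algebraic closure of $\mathbb K$. Having no vertical component is an open condition on the matrix $Y$. It holds for $Y=P$, where $\Delta=(s_1t_2-s_2t_1)^n$. We call $o\in\Omega$ a *base point* if none of the curves $\Delta_{o,a}=0$ has a vertical component.

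Following [1, Remark 2.1], we also consider *rational* YB maps. For these, $\mathbb K$ is algebraically closed, $\Omega$ is an irreducible variety, and $Y_{a,b}$ is regular on a dense open set $W\subset\Omega\times\Omega$. Equation (1.2) is required when all three pairs lie in $W$.

**Lemma 3.1.** *Let $\mathcal F_{o,a}$ be the sheaf of $Y_{o,a}$, and put $\lambda=z_1$. Identify the generic fibre of $\pi_{1*}\mathcal F_{o,a}$ with $V\otimes\mathbb K(\lambda)$ by sending $x/s_1$ to $x$, for $x\in V_1$. On this fibre $s_2$ is invertible, $z_2$ acts as $F_a$, and $y/s_2=G_ay$ for $y\in V_2$, where*

$$G_a=B_{o,a}(1-\lambda D_{o,a})^{-1},\qquad F_a=A_{o,a}+\lambda G_aC_{o,a}. \tag{3.1}$$

*Proof.* At $s_2=0$ we have $\Delta=t_2^n\det(s_1-t_1D)$, which is nonzero for generic $\lambda$. So $s_2$ is invertible. Let $F$ denote the action of $z_2$ and let $Gy=y/s_2$. Dividing (2.4) by $s_1s_2$ gives

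$$Ax+By+\lambda G(Cx+Dy)=Gy+Fx.$$

Setting $x=0$, and then $y=0$, gives (3.1). ∎

**Theorem 3.2.** *(a) Let $Y$ be a linear parametric YB map defined on all of $\Omega\times\Omega$, and let $o\in\Omega$. Then $o$ is a base point if and only if $Y$ comes from a spectral datum in which all pairs are allowed and $f_o$ is finite. Such a datum can be chosen minimal, and is then unique up to isomorphism.*

*(b) Let $Y$ be rational. Suppose that, for one pair $(o,c)\in W$, the curve $\Delta_{o,c}=0$ has no vertical component. Then there is a spectral datum over a dense open set $\Omega'\subset\Omega$ that gives $Y_{a,b}$ for all $(a,b)\in W\cap(\Omega'\times\Omega')$.*

*Proof.* We prove existence in both cases together. In (a) put $\Omega'=\Omega$. In (b) let $\Omega'$ be the nonempty open set of those $a$ for which $(o,a)\in W$ and $\Delta_{o,a}=0$ has no vertical component. Put $\mathcal E=V\otimes\mathcal O(-1)$ on $\mathbb P^1$.

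For $a\in\Omega'$, let $\Sigma_a$ be the subscheme defined by the annihilator of $\mathcal F_{o,a}$. It is finite over the first factor, and $\pi_{1*}\mathcal F_{o,a}=\mathcal E$. Hence $\Sigma_a=\operatorname{Spec}\mathcal A_a$ for a sheaf of commutative subalgebras $\mathcal A_a\subset\mathcal End(\mathcal E)$. By Lemma 3.1, the generic fibre of $\mathcal A_a$ is $\mathbb K(\lambda)[F_a]$.

Let $a,b\in\Omega'$ be such that $Y_{a,b}$ is defined, and let $\mathcal F_{o,a,b}$ be the sheaf of the triple $(o,a,b)$. Its support is finite over the first factor. Indeed, on a component contracted by $\pi_1$, one of $z_2,z_3$ would be nonconstant. By Corollary 2.4, that component would project to a vertical line in $\Sigma_a$ or $\Sigma_b$.

So the annihilator of $\mathcal F_{o,a,b}$ defines a scheme $\operatorname{Spec}\mathcal A_{a,b}$, with $\mathcal A_{a,b}\subset\mathcal End(\mathcal E)$ commutative. By Corollary 2.4(a), $\mathcal A_{a,b}$ contains $\mathcal A_a$ and $\mathcal A_b$. It is generated by them, because its spectrum is a closed subscheme of $\Sigma_a\times_{\mathbb P^1}\Sigma_b$.

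In particular, $F_aF_b=F_bF_a$. In case (b), this identity extends by density to all $a,b\in\Omega'$. As $\mathcal End(\mathcal E)$ is torsion-free, all the $\mathcal A_a$ commute with one another.

Let $\mathcal A\subset\mathcal End(\mathcal E)$ be the sheaf of algebras generated by all the $\mathcal A_a$. Ascending chains of coherent subsheaves of $\mathcal End(\mathcal E)$ stabilise. So $\mathcal A$ is coherent and is generated by finitely many $\mathcal A_a$.

Put $\Sigma=\operatorname{Spec}\mathcal A$, with its finite morphism $\lambda\colon\Sigma\to\mathbb P^1$. The $\mathcal A$-module $\mathcal E$ defines an acyclic sheaf $\mathcal F$ on $\Sigma$ with zero annihilator. The inclusion $\mathcal A_a\subset\mathcal A$ gives a morphism $(\lambda,f_a)\colon\Sigma\to\Sigma_a$, under which $\mathcal F$ pushes forward to $\mathcal F_{o,a}$. Therefore

$$H^0(\mathcal F\otimes L_a)=H^0(\mathcal F_{o,a}(0,1))=V.$$

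Likewise $(\lambda,f_a,f_b)_*\mathcal F=\mathcal F_{o,a,b}$, compatibly with these identifications. Condition (2.2) and equation (2.4) for the last two factors now say that $(a,b)$ is allowed and that (1.3) holds. This proves (b).

In case (a) it follows that $Y_{o,o}=P$. Then $\mathcal F_{o,o}$ is $\mathcal E$ placed on the diagonal, so $f_o=\lambda$ is finite. The datum is minimal, since finitely many $\mathcal A_a$ generate $\mathcal A$.

Conversely, suppose that $Y$ comes from a datum with all pairs allowed and $f_o$ finite. Then $(f_o,f_a)_*\mathcal F$ is admissible and gives the map $Y_{o,a}$. By Theorem 2.3 it is $\mathcal F_{o,a}$. Its support lies in the image of $\Sigma$, which contains no vertical line. So $o$ is a base point.

If this datum is minimal, then $f_{o*}\mathcal O_\Sigma$ acts faithfully on $f_{o*}\mathcal F=\mathcal E$ and is generated by the $\mathcal A_a$. It therefore equals $\mathcal A$, which proves uniqueness. ∎

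The hypothesis of (b) holds if $Y_{c,c}=P$ for one $c$. Part (a) shows that the existence of a base point forces $Y_{a,a}=P$ for every $a$.

**Example 3.3.** Take $\Sigma=\mathbb P^1$, with coordinate $z$, and $\mathcal F=\mathcal O(-1)$. If the $f_a$ have degree $n$, then $V$ is the space of polynomials of degree less than $n$, and (1.3) is an identity between polynomials.

For $n=1$, put $t_a=z-a_1$ and $s_a=z-a_2$, and identify $x\in V$ with the constant $(a_1-a_2)x$. Evaluating (1.3) at $z=a_1$ and $z=b_2$ gives the map of Dimakis and Müller-Hoissen recalled in [1, Example 2.12].

For $n=2$, put

$$t_a=z\big((1+a)z+1-a\big),\qquad s_a=(1-a)z+1+a,$$

both regarded as binary quadratic forms, and identify $(x_1,x_2)$ with $x_1z+x_2$. Then (1.3) gives the map of Konstantinou-Rizos and Mikhailov [17], rederived in [1, Section 4.4]. Its pole at $a+b=0$ occurs where $t_a$ and $s_b$ acquire a common zero.

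## 4. Linear approximations of refactorisation problems

The construction of [1, Proposition 3.2] uses an associative algebra $\mathfrak B$, commuting elements $S_a\in\mathfrak B$, and maps $T_a\colon V\to\mathfrak B$. These satisfy

$$S_aT_b(v)+T_a(u)S_b=S_bT_a(x)+T_b(y)S_a,\qquad(u,v)=Y_{a,b}(x,y), \tag{4.1}$$

and, for each triple $(a,b,c)$, the map

$$(x,y,z)\mapsto T_a(x)S_bS_c+S_aT_b(y)S_c+S_aS_bT_c(z) \tag{4.2}$$

is injective. Equation (4.1) is the refactorisation problem for $S_a+\varepsilon T_a(x)$ modulo $\varepsilon^2$. When the $T_a$ are linear, we call such data a *faithful linearised Lax representation* of $Y$.

**Theorem 4.1.** *(a) A linear parametric YB map defined on $\Omega\times\Omega$ has a faithful linearised Lax representation if and only if $Y_{a,a}=P$ for all $a$.*

*(b) For the maps of Theorem 3.2, and wherever they are defined, one can take $\mathfrak B=\operatorname{Mat}_{n+1}(\mathbb K(\lambda))$ and*

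$$S_a=\begin{pmatrix}F_a&0\\0&1\end{pmatrix},\qquad T_a(x)=\begin{pmatrix}0&G_ax\\0&0\end{pmatrix},$$

*with $F_a,G_a$ given by (3.1).*

*Proof.* (a) Suppose that a representation exists. Multiply (4.1) for $b=a$ by $S_a$ on the right. The result says that (4.2), for the triple $(a,a,a)$, takes the same value at $(u,v,0)$ and $(y,x,0)$. Hence $Y_{a,a}=P$.

Conversely, suppose that $Y_{a,a}=P$ for all $a$. Put $R_{a,b}=Y_{a,b}P$ and $H_{a,b}=R_{b,a}R_{a,b}$. Since $R_{a,a}=\mathrm{id}$, equation (1.2) for the triple $(a,b,a)$ becomes

$$\mathrm{id}\times H_{a,b}=H_{b,a}\times\mathrm{id}\quad\text{on }V^3.$$

Thus $H_{a,b}$ preserves the second coordinate and $H_{b,a}$ preserves the first. Interchanging $a$ and $b$, we get $H_{a,b}=\mathrm{id}$.

Choose a total order on $\Omega$. Steps 1 and 2 of the proof of Theorem 2.3 work for any totally ordered index set. They give a module $E$ over $\mathcal R=\mathbb K[s_a,t_a:a\in\Omega]$.

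Relation (1.3) holds in $E$ for $a<b$ by construction. It holds for $a=b$ because $Y_{a,a}=P$, and for $a>b$ because $R_{a,b}=R_{b,a}^{-1}$. Every rewriting step is invertible, so $\Phi$ is injective on $V^3$ for any order of the three indices. Take

$$\mathfrak B=\begin{pmatrix}\mathcal R&E\\0&\mathcal R\end{pmatrix},\qquad S_a=\begin{pmatrix}t_a&0\\0&s_a\end{pmatrix},\qquad T_a(x)=\begin{pmatrix}0&x\\0&0\end{pmatrix},$$

where $x$ lies in the copy of $V$ indexed by $a$. Then (4.1) is (1.3), and (4.2) is $\Phi$.

(b) The matrices $F_a$ commute by the proof of Theorem 3.2. Restrict (1.3) to the generic fibre of $\lambda$ and divide by $s_as_b$. By Lemma 3.1 we obtain

$$G_au+F_aG_bv=G_by+F_bG_ax,$$

which is (4.1). Similarly, the only nonzero block of (4.2) is $\Phi(x,y,z)/(s_as_bs_c)$.

Since $\lambda_*\mathcal F$ is torsion-free, a section of a twist of $\mathcal F$ that vanishes on the generic fibre is zero. Injectivity of (4.2) now follows from Proposition 2.2. ∎

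## 5. The genus of spectral curves

In this section $\mathbb K=\mathbb C$. The spectral curve of a general linear map of $\mathbb C^n\times\mathbb C^n$ has genus $(n-1)^2$ [10]. The YB equation imposes a bound that is smaller for every $n\ge3$. No base point is assumed here.

**Theorem 5.1.** *(a) For each $n$ there is an $N$ with the following property. Every YB system of length $N$ with $\dim V_i\le n$ contains a map $Y_{ij}$ whose spectral curve has only components of geometric genus at most $n(n-1)/2$.*

*(b) For every rational linear parametric YB map on $\mathbb C^n$, all components of $\Delta_{a,b}=0$ satisfy this bound, for $(a,b)$ in a dense open subset of $\Omega\times\Omega$.*

*(c) The bound in (b) is attained for every $n$.*

*Proof.* (a) Suppose that, for all $i<j$, the spectral curve of $Y_{ij}$ has a component of genus greater than $n(n-1)/2$. Choose one such component for each pair. It is not a line, so by Corollary 2.4 it is the image of a component $\Gamma$ of $\operatorname{supp}\mathcal F$ on which both $z_i$ and $z_j$ are nonconstant. Put

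$$\kappa_{ij}=\big(\Gamma,\;\mathbb C(z_i,z_j)\subset\mathbb C(\Gamma)\big).$$

Let $\mathcal K_i$ be the set of pairs $(\Gamma,Q)$, where $\Gamma$ is a component on which $z_i$ is nonconstant and $Q$ is a field with $\mathbb C(z_i)\subset Q\subset\mathbb C(\Gamma)$. The sheaf $\pi_{i*}\mathcal F$ has rank at most $n$, so the degrees of $z_i$ on these components sum to at most $n$. A separable extension of degree $d$ has at most $2^{d-1}$ intermediate fields. Hence $|\mathcal K_i|\le2^n$.

Number the elements of each $\mathcal K_i$. Colour the pair $i<j$ by the numbers of $\kappa_{ij}$ in $\mathcal K_i$ and in $\mathcal K_j$. There are at most $4^n$ colours. If $N$ is large, Ramsey's theorem gives a monochromatic set of $m=2n^2+1$ indices. For $i<j<k$ in this set we have $\kappa_{ij}=\kappa_{ik}=\kappa_{jk}$, so all its pairs have the same $\kappa_{ij}$.

After relabelling, we obtain a smooth projective curve $X$ of genus $g>n(n-1)/2$ and functions $z_1,\dots,z_m$ on it. Their degrees satisfy $d_r\le n$, and any two of them generate $\mathbb C(X)$.

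Put $L_r=z_r^*\mathcal O(1)$ and $\mathcal M_r=L_1\otimes\dots\otimes L_r$, with $\mathcal M_0=\mathcal O$. A general fibre of $z_r$ consists of distinct points $p_1,\dots,p_{d_r}$, and each $z_i$ with $i<r$ separates them.

For $k\le\min(r,d_r)$, there is a section of $\mathcal M_r$ vanishing at $p_1,\dots,p_{k-1}$ but not at $p_k$. To obtain it, multiply sections of the $L_i$ that are all nonzero at $p_k$, choosing the $i$th to vanish at $p_i$ for $i<k$. Thus the fibre imposes at least $\min(r,d_r)$ conditions on $\mathcal M_r$, and

$$h^0(\mathcal M_r)\ge h^0(\mathcal M_{r-1})+\min(r,d_r).$$

The curve $X$ is birational to a curve of bidegree at most $(n,n)$, so $g\le(n-1)^2$. Hence $\deg\mathcal M_m\ge m>2g-2$. The Riemann–Roch theorem gives

$$g=\deg\mathcal M_m+1-h^0(\mathcal M_m)\le\sum_{r=1}^m\big(d_r-\min(r,d_r)\big)\le\sum_{r=1}^n(n-r)=\frac{n(n-1)}2,$$

a contradiction.

(b) The largest geometric genus of a component of $\Delta_{a,b}=0$ is constant on a dense open set $W_0\subset W$. Since $\Omega^N$ is irreducible, there are $a_1,\dots,a_N$ with $(a_i,a_j)\in W_0$ for all $i<j$. Now apply (a).

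(c) This is clear for $n=1$. For $n\ge2$ it follows from the next example. ∎

**Example 5.2.** Let $M(X)=X_0M_0+X_1M_1+X_2M_2$, where the $M_i$ are general matrices of size $n+1$. The plane curve $\Sigma=\{\det M=0\}$ is smooth of genus $n(n-1)/2$. The cokernel $\mathcal F$ of

$$M\colon\mathcal O(-2)^{n+1}\to\mathcal O(-1)^{n+1}$$

is an acyclic line bundle on $\Sigma$ (see [18]).

Let $\Omega$ be the irreducible variety of pairs $a=(s_a,t_a)$ of independent linear forms whose common zero $p_a$ lies on $\Sigma$. The projection from $p_a$ is a morphism $f_a=(s_a:t_a)$ with $L_a=\mathcal O_\Sigma(1)(-p_a)$. We have

$$H^0(\mathcal F\otimes L_a)=\operatorname{Im}M(p_a)\subset\mathbb C^{n+1}=H^0(\mathcal F(1)).$$

On a dense open subset of $\Omega$, a fixed choice of $n$ coordinates identifies this space with $\mathbb C^n$.

For general $a,b$, the lines $t_a=0$ and $s_b=0$ meet at a point $q\notin\Sigma$, so the pair $(a,b)$ is allowed. Equation (1.3), read in $H^0(\mathcal F(2))$, means that

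$$s_a(X)y+t_b(X)x-s_b(X)u-t_a(X)v=M(X)\eta$$

for some $\eta\in\mathbb C^{n+1}$. Evaluating at $q$, $p_a$ and $p_b$ gives the rational YB map

$$\eta=M(q)^{-1}\big(t_b(q)x+s_a(q)y\big),\qquad u=\frac{t_b(p_a)x-M(p_a)\eta}{s_b(p_a)},\qquad v=\frac{s_a(p_b)y-M(p_b)\eta}{t_a(p_b)}.$$

By Theorem 2.3, its spectral curve is the image of $\Sigma$ under $(f_a,f_b)$. For $p_a\ne p_b$, this map is the restriction of a birational map of $\mathbb P^2$ that contracts only the line $p_ap_b$. The spectral curve is therefore birational to $\Sigma$, and has genus $n(n-1)/2$.

## 6. Conclusions

Theorem 2.3 parametrises all finite-dimensional linear YB systems by sheaves on curves. Theorem 3.2 assembles these sheaves into one curve for parametric maps with a base point. Theorem 4.1 identifies the exact scope of the linear approximation method, and Theorem 5.1 gives the optimal genus bound for rational families.

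The following problems remain open.

- For a map without a base point, Theorem 2.3 gives a curve for each finite sequence of parameters, and the number of components can grow with its length. It would be useful to describe the limit of these curves.
- One may ask whether smooth plane curves are the only source of equality in Theorem 5.1 for large $n$.
- The linear tetrahedron maps of [6] may admit a similar description by sheaves.
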